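\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RHom}{\mathbb R\!\Hom}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Very flat modules, descent, \\
and projective contraherent cosheaves}
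\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 A flat module over a Noetherian commutative ring is very flat if and
only if it becomes projective over the universal absolutely flat ring.
 For a countably generated module, this means that linear independence
of finitely many elements in the fibers is an open condition on
the spectrum.
 It follows that very flatness over a Noetherian ring descends along
all faithfully flat ring maps.
 Over arbitrary commutative rings, we prove descent for faithfully flat
maps of finite presentation and disprove it for ind-\'etale ones.
 We use the criterion to classify the very flat contraadjusted modules
over any finitely generated algebra over a field or over the integers.
 Such a module is determined by the dimensions of its fibers at
the closed points, and we find all the dimension functions that occur.
\end{abstract}

\maketitle

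\tableofcontents

\section*{Introduction}
\medskip

 Start from the subgroups $\Z[n^{-1}]\subset\Q$.
 The direct summands of their transfinitely iterated extensions are
the \emph{very flat} abelian groups, and the groups $C$ with
$\Ext^1_\Z(\Z[n^{-1}],C)=0$ for all~$n$ are the \emph{contraadjusted}
ones.
 This cotorsion theory is a close relative of the one formed by
the torsion-free and the cotorsion groups.
 The torsion-free cotorsion groups have been understood since
Harrison~\cite{Harr}: they are products of a $\Q$-vector space and
completions of free $\Z_p$-modules.
 The structure of the very flat contraadjusted groups was left open by
Positselski in the last remark of~\cite[Section~12]{Pcta}.

 We show that \emph{a very flat contraadjusted abelian group $W$ is
determined up to isomorphism by the cardinals
$\kappa_p=\dim_{\Z/p}W/pW$}.
 A family $(\kappa_p)$ occurs exactly when, for every $p$ with
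$\kappa_p\ne0$, one has $\kappa_q\ge(\kappa_p+\aleph_0)^{\aleph_0}$
for all but finitely many primes~$q$.

 The obstacle to such a theorem is that the definition of very
flatness offers no test for it.
 Over a commutative ring $R$, a module is very flat if it is a direct
summand of a transfinitely iterated extension of modules $R[s^{-1}]$,
and one is told neither the complementary summand nor the filtration.
 Positselski, who introduced the notion, proved that the set of points
where a very flat module has nonzero fiber is
open~\cite[Theorem~1.7.6]{Pcosh}.
 Over Dedekind domains, Sl\'avik and Trlifaj~\cite{ST} characterized
the very flat modules of finite rank and obtained an analogue of
Pontryagin's criterion.
 The main sufficient condition is the Very Flat Conjecture, proved by
Positselski and Sl\'avik~\cite{PS}: flat algebras of finite
presentation are very flat.
 They also proved descent of very flatness along finitely generated
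faithfully flat algebras over Noetherian rings, and descent of
a stronger property, finite very flatness, along finitely presented
ones over all rings~\cite[Section~10]{PS}.

 Our main result is an intrinsic criterion.
 Let $T(R)$ be the universal absolutely flat (von Neumann regular)
$R$-algebra; its spectrum is $\Spec R$ with the constructible topology.
 Theorem~\ref{criterion} says that \emph{a flat module $F$ over
a Noetherian ring $R$ is very flat if and only if the $T(R)$-module
$T(R)\ot_RF$ is projective}.
 When $F$ is countably generated, this holds if and only if, \emph{for
any $x_1$,~\dots, $x_n\in F$, the points of\/ $\Spec R$ at which these
elements are linearly independent in the fiber form an open set}.
 So this openness condition is to very flat modules what
the Mittag-Leffler condition of Raynaud and Gruson~\cite{RG} is to
projective ones.

 The Very Flat Conjecture is a quick consequence, but the criterion
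needs no finite type hypotheses.
 It implies that \emph{very flatness over a Noetherian ring descends
along every faithfully flat ring map}.
 It also shows that a countably generated flat algebra with
geometrically reduced fibers over a Noetherian ring is very flat if
and only if its spectrum is universally open over the base.

 Very flat contraadjusted $R$-modules are the projective objects in
the category of contraherent cosheaves on $\Spec R$.
 Their counterparts in the locally cotorsion theory are the flat
cotorsion modules, whose classification by Enochs~\cite{En} is a basic
tool in~\cite{Pcosh}.
 Theorem~\ref{classification} supplies the corresponding classification
for the full category of contraherent cosheaves, when $R$ is finitely
generated over a field or over~$\Z$.

 For non-Noetherian rings we locate the limits of descent.
 The main lemma of~\cite{PS} holds for all rings
(Corollary~\ref{main-lemma}), which answers the question
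in~\cite[Section~1.4]{PS}.
 Consequently, \emph{very flatness is always local in the fppf
topology} (Theorem~\ref{fppf}).
 On the other hand, \emph{it is not local in the fpqc topology, or even
in the pro-\'etale one} (Theorem~\ref{counterexample}).

 Several of our methods have well-known sources.
 Noetherian induction by way of $F/sF$ and $F[s^{-1}]$ comes
from~\cite{PS} (see also~\cite{HPS}), and the Nakayama argument for
contramodules from~\cite{Pcta}.
 The reduction to countably generated modules adapts the d\'evissage of
Kaplansky~\cite{Kap} and Raynaud--Gruson.
 The existence half of the classification is a version of
the Eklof--Trlifaj construction~\cite{ET}, and the uniqueness half is
a back-and-forth argument for a statement in the spirit of Bass' theorem
on big projective modules~\cite{Bas}.
 The main new step is Lemma~\ref{countable-case}, where the elements of
a module are killed one at a time while a given extension class is
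carried along.

\Section{Reduction Modulo One Element}

 All rings are commutative and unital.
 We write $V(\fa)$ and $D(s)$ for the closed and the principal open
subsets of a spectrum, and ${}_sC$ for the kernel of $s$ on a module~$C$.
 A module is \emph{$\mu$-generated} if it has a generating set of
cardinality at most~$\mu$.
 It is \emph{filtered by} some modules if it is their transfinitely
iterated extension in the sense of the inductive limit.

 An $R$-module $C$ is \emph{contraadjusted} if
$\Ext^1_R(R[s^{-1}],C)=0$ for all $s\in R$.
 An $R$-module $F$ is \emph{very flat} if it is a direct summand of
a module filtered by modules of the form $R[s^{-1}]$.
 We use the following facts freely; see~\cite[Sections~2 and~8]{Pcta}
and~\cite[Sections~1.1--1.2]{Pcosh}.

 A module $F$ is very flat if and only if $\Ext^1_R(F,C)=0$ for all
contraadjusted~$C$.
 Every module is the quotient of a very flat module by a contraadjusted
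submodule.
 Very flat modules are flat, of projective dimension at most~$1$.
 Their class is closed under transfinitely iterated extensions and
kernels of surjections, and is preserved by all extensions of scalars.
 A very flat $R[s^{-1}]$-module is very flat over~$R$.

 The group $\Ext^1_R(R[s^{-1}],C)$ is the cokernel of the endomorphism
$(b_n)\mapsto(b_n-sb_{n+1})$ of $\prod_{n\ge0}C$.
 Contraadjusted modules are closed under quotients, extensions, and
products.
 In particular, $\fa C$ is contraadjusted whenever $C$ is contraadjusted
and $\fa$ is a finitely generated ideal.
 An $R/\fa$-module is contraadjusted over $R/\fa$ if and only if it is
so over~$R$.
 Finally, for a ring map $R\to S$, a flat $R$-module $F$, and
an $S$-module $N$, one has
\begin{equation} \label{base-change}
 \Ext^i_R(F,N)\simeq\Ext^i_S(S\ot_RF,\,N), \qquad i\ge0.
\end{equation}

\begin{lem} \label{lifting}
 Let $R$ be a ring, $s\in R$ an element, $F$ a flat $R$-module, and
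$C$ an $R$-module such that\/ $\Ext^1_R(F,C/sC)=0=\Ext^2_R(F,{}_sC)$.
 Then the map
$$
 \Ext^1_R(F[s^{-1}],C)\rarrow\Ext^1_R(F,C)
$$
is surjective.
 The assumptions hold if $C$ is contraadjusted and $F/sF$ is very flat
over $R/sR$.
\end{lem}

\begin{proof}
 Let $K$ be the complex $F\to F[s^{-1}]$ in the degrees $0$ and~$1$,
and put $E=H^1\RHom_R(K,C)$.
 The cokernel of our map embeds into~$E$, so it suffices to show that
$E=0$.
 The cohomology of $K$ is $s$-torsion.
 By~\cite[Lemma~6.2(b)]{Pcta}, $E$ is therefore an $s$-contramodule;
in particular, it has no nonzero $s$-divisible submodules.

 Let $C'$ be the cone of $s\colon C\to C$.
 Then $E/sE$ embeds into $H^1\RHom_R(K,C')$.
 The cohomology modules $H^{-1}(C')={}_sC$ and $H^0(C')=C/sC$ are
annihilated by~$s$, so $\RHom_R(F[s^{-1}],C')=0$ and
$\RHom_R(K,C')\simeq\RHom_R(F,C')$.
 In the exact sequence
$$
 \Ext^2_R(F,{}_sC)\rarrow H^1\RHom_R(F,C')\rarrow\Ext^1_R(F,C/sC)
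$$
the outer terms vanish.
 Thus $E=sE$, and $E=0$.

 The last assertion follows from~\eqref{base-change}, since $C/sC$ is
contraadjusted and $F/sF$ has projective dimension at most~$1$ over
$R/sR$.
\end{proof}

 Part~(a) of the next corollary was known when the $s$-torsion in $R$
is bounded~\cite[Main Lemmas~1.4 and~1.7]{PS}.

\begin{cor} \label{main-lemma}
 Let $F$ be a flat module over a ring~$R$. \par
\textup{(a)} If $F/sF$ is very flat over $R/sR$ and $F[s^{-1}]$ is
very flat over $R[s^{-1}]$, then $F$ is very flat. \par
\textup{(b)} If $ab=0$ in $R$, and the modules $F/aF$ and $F/bF$ are
very flat over $R/aR$ and $R/bR$, respectively, then $F$ is very flat.
\end{cor}

\begin{proof}
 Part~(a) is immediate from Lemma~\ref{lifting}.
 Part~(b): a contraadjusted module $C$ is an extension of
the contraadjusted $R/aR$-module $C/aC$ and the contraadjusted
$R/bR$-module $aC$.
 So $\Ext^1_R(F,C)=0$ by~\eqref{base-change}.
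\end{proof}

\Section{Fibers and the Universal Absolutely Flat Ring}

 For a prime ideal $\p\subset R$ with the residue field $k(\p)$ and
an $R$-module $F$, we put
$$
 F(\p)=k(\p)\ot_RF \quad\text{and}\quad d_F(\p)=\dim_{k(\p)}F(\p).
$$
 Given a finite sequence $x=(x_1,\dots,x_n)$ in $F$, denote by
$U_F(x)\subset\Spec R$ the set of all $\p$ for which the images of
the $x_i$ in $F(\p)$ are linearly independent.
 Let us call a flat module $F$ \emph{open} if all the sets $U_F(x)$
are open.

\begin{lem} \label{fibers}
\textup{(a)} If $F$ is flat, then the sets $U_F(x)$ are stable under
generization.
 Hence $d_F(\p)\ge d_F(\q)$ whenever\/ $\p\subset\q$. \par
\textup{(b)} Let $R$ be Noetherian and $f\colon G\to F$ a morphism of
flat modules which is injective on all the fibers.
 Then $f$ is injective and its cokernel is flat.
 In particular, a flat $R$-module with zero fibers vanishes.
\end{lem}

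\begin{proof}
 Part~(a): by the Govorov--Lazard theorem, $x\colon R^n\to F$ is
a filtered inductive limit of maps $R^n\to P_i$ into finitely generated
free modules.
 If $\q\in U_F(x)$, then each of these maps has an $n\times n$ minor
outside of~$\q$.
 So each of them is injective on the fiber at any $\p\subset\q$,
and $\p\in U_F(x)$.

 Part~(b): by flatness, $G/\p G$ embeds into $G(\p)$, so
$R/\p\ot_Rf$ is injective for every prime~$\p$.
 A finitely generated module $M$ has a finite filtration with
the quotients of the form $R/\p$.
 As $G$ and $F$ are flat, induction on its length shows that $M\ot_Rf$
is injective.
 This proves the first assertion; for the second one, take $F=0$.
\end{proof}

 Let $T=T(R)$ be the ring obtained from $R$ by adjoining, for each
$s\in R$, an element $s^*$ subject to $s^2s^*=s$ and $s(s^*)^2=s^*$.
 According to Olivier~\cite{Ol}, the ring $T$ is von Neumann regular
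and depends functorially on~$R$.
 The map $\Spec T\to\Spec R$ is a bijection, the idempotents of $T$
correspond to the constructible subsets of $\Spec R$, and the local
ring of $T$ at a point $\p$ is~$k(\p)$.
 We write $TF=T\ot_RF$.
 The localization of $TF$ at $\p$ is the fiber $F(\p)$.

 Over a von Neumann regular ring $T$, all modules are flat, and any
finitely generated submodule of a projective module is a direct
summand~\cite[Chapter~1]{Go}.
 Every projective $T$-module is a direct sum of modules $Te$, where $e$
is an idempotent~\cite{Kap}.

\begin{lem} \label{easy-implications}
\textup{(a)} If $F$ is a very flat $R$-module, then $TF$ is
a projective $T$-module. \par
\textup{(b)} If $R$ is Noetherian, $F$ is flat, and $TF$ is projective,
then $F$ is open.
\end{lem}

\begin{proof}
 Part~(a): the module $T[s^{-1}]\simeq Tss^*$ is projective, so all very
flat $T$-modules are projective.
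 Part~(b): the image of $x\colon T^n\to TF$ is projective.
 So the kernel is a direct summand in $T^n$, and the set $U_F(x)$ where
it vanishes is constructible.
 A constructible set stable under generization is open.
\end{proof}

\Section{The Very Flatness Criterion}

 In this section $R$ is a Noetherian ring.
 Our aim is to reverse both the implications in
Lemma~\ref{easy-implications}.

\begin{thm} \label{criterion}
 Let $F$ be a flat module over a Noetherian ring~$R$.  Then \par
\textup{(a)} $F$ is very flat if and only if the $T$-module $TF$ is
projective; \par
\textup{(b)} if $F$ is countably generated, then $F$ is very flat if
and only if it is open.
\end{thm}

 We begin with the countable case.

\begin{lem} \label{countable-case}
 Every countably generated open flat $R$-module $F$ is very flat.
\end{lem}

\begin{proof}
 For any ideal $\fa$, the $R/\fa$-module $F/\fa F$ is again countably
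generated, flat, and open.
 By Noetherian induction, we can assume that the lemma holds over
$R/\fa$ for all $\fa\ne0$.
 In view of Corollary~\ref{main-lemma}(b), we can also assume that $R$
is a domain.
 Fix a contraadjusted module~$C$.

 Let $y\in F$ be an element.
 We claim that there are an element $0\ne s\in R$ and a quotient module
$F'$ of $F[s^{-1}]$ such that
\begin{enumerate}
\item $F'$ is a countably generated open flat $R$-module, on which
$s$ acts invertibly;
\item the map $F\to F'$ annihilates~$y$;
\item the map $\Ext^1_R(F',C)\to\Ext^1_R(F,C)$ is surjective.
\end{enumerate}
 If $y=0$, take $s=1$ and $F'=F$.
 Otherwise, the open set $U_F(y)$ contains the generic point, because
$F$ is torsion-free.
 Choose $s\ne0$ with $D(s)\subset U_F(y)$.
 The map $R[s^{-1}]\to F[s^{-1}]$ taking $1$ to $y$ is injective on all
the fibers.
 By Lemma~\ref{fibers}(b), we get an exact sequence
$$
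 0\rarrow R[s^{-1}]\rarrow F[s^{-1}]\rarrow F'\rarrow0
$$
with a flat module~$F'$.
 Up to powers of $s$, a nonempty sequence in $F'$ is the image of
a sequence $x$ in $F$, and its independence locus is
$U_F(y,x)\cap D(s)$.
 So (1) and~(2) hold.
 Both the maps
$$
 \Ext^1_R(F',C)\rarrow\Ext^1_R(F[s^{-1}],C)\rarrow\Ext^1_R(F,C)
$$
are surjective.
 For the first one, this is because $\Ext^1_R(R[s^{-1}],C)=0$.
 For the second one, it follows from Lemma~\ref{lifting}, since $F/sF$
is very flat over $R/sR$ by the induction assumption.
 This proves the claim.

 Now let $y_1$, $y_2$,~\dots\ generate $F$.
 Put $F_0=F$, and let $F_n$ be obtained by applying the claim to
$F_{n-1}$ and the image of~$y_n$, with an element $s=s_n$.
 Every element of $F_n$, multiplied by a suitable power of
$s_1\dotsm s_n$, comes from $F$, and therefore vanishes in some $F_l$
with $l\ge n$.
 As $s_1\dotsm s_n$ acts invertibly on $F_l$, the element itself
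vanishes in~$F_l$.
 Thus $\varinjlim_nF_n=0$.

 It follows that the endomorphism $\id-\mathit{shift}$ of
$\bigoplus_nF_n$ is invertible.
 So is the induced endomorphism of $\prod_n\Ext^1_R(F_n,C)$, whose
kernel is $\varprojlim_n\Ext^1_R(F_n,C)$.
 Hence this projective limit vanishes.
 By~(3), it maps onto $\Ext^1_R(F,C)$, and we conclude that
$\Ext^1_R(F,C)=0$.
\end{proof}

 Suppose that $F$ is flat and $TF$ is projective.
 Fix a decomposition $TF=\bigoplus_{i\in I}Te_i$, and put
$Q_J=\bigoplus_{i\in J}Te_i$ for $J\subset I$.
 We call a submodule $G\subset F$ \emph{standard} if $F/G$ is flat and
$TG=Q_J$ for some~$J$.
 In this case $T(F/G)=Q_{I\setminus J}$, so one can speak of standard
submodules in $F/G$.
 Their preimages are standard in~$F$.
 The union of a chain of standard submodules is standard.

\begin{lem} \label{standard}
 Let $F$ be as above and $\mu$ an infinite cardinal.
 Then any subset of cardinality at most~$\mu$ in $F$ is contained in
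a $\mu$-generated standard submodule.
\end{lem}

\begin{proof}
 Consider first a countable subset $\{y_0,y_1,\dotsc\}$.
 We construct finitely generated free modules $P_n$, with $P_0=0$, and
maps $g_n\colon P_n\to F$, \ $h_n\colon P_n\to P_{n+1}$ such that
$g_{n+1}h_n=g_n$.
 Given $g_n$, let $J_n\subset I$ be the least subset for which
$Q_{J_n}$ contains the image of~$Tg_n$; it is finite.
 The image of $Tg_n$ is projective, so its kernel is finitely generated.
 The category of finitely generated free modules mapping to $F$ is
filtered, with the inductive limit~$F$.
 Hence we can choose $P_{n+1}$, $g_{n+1}$, and $h_n$ so that
$y_n$ belongs to the image of $g_{n+1}$, the module $Q_{J_n}$ is
contained in the image of $Tg_{n+1}$, and $Th_n$ annihilates the kernel
of~$Tg_n$.

 The module $G=\varinjlim_nP_n$ is flat and countably generated.
 By construction, the map $TG\to TF$ is injective with the image $Q_J$,
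where $J=\bigcup_nJ_n$.
 So $G\to F$ is injective on all the fibers.
 By Lemma~\ref{fibers}(b), $G$ is a standard submodule of~$F$.

 In general, index the subset by the ordinals $\alpha<\mu$.
 Adjoin its elements one at a time, applying the countable case to
the quotient of $F$ by the submodule already built, and take unions at
the limit steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
 Part~(b) and the ``only if'' assertion of part~(a) are provided by
Lemmas~\ref{easy-implications} and~\ref{countable-case}.
 Assume that $TF$ is projective.
 By transfinite iteration of the countable case of
Lemma~\ref{standard}, the module $F$ is filtered by countably generated
flat modules $G$ with $TG$ projective.
 These are open by Lemma~\ref{easy-implications}(b), and very flat by
Lemma~\ref{countable-case}.
 Hence $F$ is very flat.
\end{proof}

 Let us say that a morphism of very flat modules $f\colon G\to F$ is
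\emph{admissible} if $Tf$ is a split monomorphism.

\begin{cor} \label{admissible}
 A morphism of very flat $R$-modules is admissible if and only if it is
injective with a very flat cokernel.
 In particular, standard submodules of a very flat module, and
the quotients by them, are very flat.
\end{cor}

\begin{proof}
 Combine Lemma~\ref{fibers}(b) with Theorem~\ref{criterion}(a).
\end{proof}

\begin{rem}
 The Noetherian assumption cannot be dropped from
Theorem~\ref{criterion}.
 Over a local ring of Krull dimension~$0$, all very flat modules are
projective, while $T$ is a field.
 Unless such a ring is perfect, it has countably presented flat modules
which are not projective.
 A more serious obstruction is found in Section~\ref{counterex-secn}.
\end{rem}

\Section{Descent and Universally Open Morphisms}

\begin{thm} \label{descent}
 Let $R$ be a Noetherian ring and $R\to S$ any ring map inducing
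a surjection of the spectra.
 Then a flat $R$-module $F$ is very flat if and only if
the $S$-module $S\ot_RF$ is very flat.
 If $S$ is faithfully flat over $R$, this holds for every
$R$-module~$F$.
\end{thm}

\begin{proof}
 The map $T(R)\to T(S)$ is flat and surjective on the spectra, hence
faithfully flat.
 If $S\ot_RF$ is very flat, then $T(S)\ot_RF$ is projective by
Lemma~\ref{easy-implications}(a).
 Projectivity descends along faithfully flat ring maps
(Raynaud--Gruson~\cite[Section~II.3.1]{RG}; see~\cite{Pe} for a complete
proof).
 So $T(R)\ot_RF$ is projective, and Theorem~\ref{criterion}(a) applies.
 The last assertion holds because flatness descends, too.
\end{proof}

\begin{rem} \label{vfc}
 Here is how the Very Flat Conjecture~\cite[Main Theorems~1.1
and~1.2]{PS} follows from our criterion.
 Let $F$ be a finitely presented module over a finitely presented
$R$-algebra, and assume that $F$ is flat over~$R$.
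 By~\cite[11.2.6]{EGA}, we can suppose that $R$ is Noetherian.
 Generic freeness provides a finite partition of $\Spec R$ into
subsets $V(\p)\cap D(s)$ such that $(R/\p)[s^{-1}]\ot_RF$ is free.
 The ring $T$ is accordingly a finite product of algebras over
the rings $(R/\p)[s^{-1}]$.
 So $TF$ is projective, and $F$ is very flat.
\end{rem}

 Following~\cite{PS}, an $R$-algebra $S$ is called \emph{universally
very flat} if the $R'$-module $(R'\ot_RS)[g^{-1}]$ is very flat for
every $R$-algebra $R'$ and every $g\in R'\ot_RS$.

\begin{thm} \label{open-morphisms}
 Let $S$ be a countably generated flat algebra over a Noetherian
ring~$R$.
 Assume that the fibers $S(\p)$ are geometrically reduced.
 Then the following conditions are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $S$ is a very flat $R$-module;
\item the morphism $\Spec S\to\Spec R$ is universally open;
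\item $S$ is a universally very flat $R$-algebra.
\end{enumerate}
\end{thm}

\begin{proof}
 Every element $g\in R'\ot_RS$ is defined over a finitely generated
$R$-subalgebra of~$R'$.
 So it suffices to consider Noetherian rings $R'$ in (ii) and~(iii).

 (i)$\implies$(ii): The fibers of $R'\ot_RS$ over $R'$ are reduced, so
the image of $D(g)$ in $\Spec R'$ is $U_{R'\ot_RS}(g)$.
 This set is open by Lemma~\ref{easy-implications}.

 (ii)$\implies$(i): Given $x_1$,~\dots, $x_n\in S$, consider the element
$$
 g=\sum\nolimits_\sigma\operatorname{sgn}(\sigma)\,
 x_{\sigma(1)}\ot\dots\ot x_{\sigma(n)}\in S^{\ot_Rn},
$$
where $\sigma$ runs over all the permutations.
 Its image in the fiber at $\p$ is nonzero exactly when $\p\in U_S(x)$.
 The fibers of $S^{\ot_Rn}$ are reduced, so $U_S(x)$ is the image of
$D(g)$ under the open map $\Spec S^{\ot_Rn}\to\Spec R$.
 Now apply Theorem~\ref{criterion}(b).

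 Finally, the assumptions of the theorem and the condition~(ii) pass to
the $R'$-algebra $(R'\ot_RS)[g^{-1}]$.
 Hence (ii) implies~(iii), and (iii) obviously implies~(i).
\end{proof}

 For example, \emph{a countably generated flat module $F$ over
a Noetherian ring $R$ is very flat if and only if the morphism
$\Spec\Sym_RF\to\Spec R$ is universally open}.
 Indeed, the fibers of $\Sym_RF$ are polynomial rings, and
$T\Sym_RF=\Sym_TTF$ is projective exactly when $TF$ is.

 The next corollary says that the $T$-modules cogenerate the very flat
cotorsion theory, as a hereditary one.

\begin{cor}
 Let $R$ be a Noetherian ring.  Then \par
\textup{(a)} an $R$-module $F$ is very flat if and only if\/
$\Ext^i_R(F,N)=0$ for all $T$-modules $N$ and all $i\ge1$; \par
\textup{(b)} the least length of a very flat resolution of a flat
$R$-module $F$ is equal to the projective dimension of $TF$ over~$T$.
\end{cor}

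\begin{proof}
 Part~(a): by~\eqref{base-change} and Theorem~\ref{criterion}, we only
need to show that the vanishing condition implies flatness.
 Taking $N=k(\p)$, we get $\Tor^R_{>0}(F,k(\p))=0$.
 If $F$ is not flat, choose a prime $\p$ maximal among those with
$\Tor^R_{>0}(F,R/\p)\ne0$.
 For $s\notin\p$ we have $\Tor^R_{>0}(F,R/(\p+sR))=0$, so $s$ acts
invertibly on $\Tor^R_{>0}(F,R/\p)$.
 Hence the latter module coincides with $\Tor^R_{>0}(F,k(\p))$,
a contradiction.
 Part~(b): a flat resolution of $F$ stays exact after tensoring
with~$T$, so it suffices to apply Theorem~\ref{criterion}(a) to
the syzygies.
\end{proof}

 We conclude this section with a descent theorem for arbitrary rings.

\begin{thm} \label{fppf}
 Let $R$ be any ring and $S$ a finitely presented $R$-algebra such that
$\Spec S\to\Spec R$ is surjective.
 Then a flat $R$-module $F$ is very flat if and only if
the $S$-module $S\ot_RF$ is very flat.
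\end{thm}

\begin{proof}
 Assume that $S\ot_RF$ is very flat.
 By~\cite[8.10.5]{EGA}, we have $S=R\ot_{R_0}S_0$ for a Noetherian ring
$R_0$ mapping to $R$ and a finitely generated $R_0$-algebra $S_0$ with
$\Spec S_0\to\Spec R_0$ surjective.
 By Noetherian induction in $R_0$, we can suppose that $F/\fa F$ is very
flat over $R/\fa R$ for all nonzero ideals $\fa\subset R_0$.
 By Corollary~\ref{main-lemma}(b), we can suppose that $R_0$ is
a domain.

 Spreading out a closed point of the generic fiber of $S_0$, we find
an element $0\ne s\in R_0$ and an $S_0$-algebra $B_0$ which is a free
$R_0[s^{-1}]$-module of finite rank $n\ge1$.
 Put $B=R\ot_{R_0}B_0$.
 Then $B\ot_RF$ is a very flat $B$-module.
 All the $R$-modules $B[t^{-1}]$, \ $t\in B$, are very flat by
Remark~\ref{vfc}.
 Therefore $B\ot_RF\simeq F[s^{-1}]^n$ is very flat over $R$, and
$F[s^{-1}]$ is very flat over $R[s^{-1}]$.
 It remains to use Corollary~\ref{main-lemma}(a).
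\end{proof}

\Section{Dimension Functions of Very Flat Contraadjusted Modules}

 In this section and the next one, $\Bbbk$ is a field or the ring $\Z$,
and $R$ is a finitely generated $\Bbbk$-algebra.
 Put $\kappa_0=|\Bbbk|+\aleph_0$.
 The ring $R$ has at most $\kappa_0$ elements and at most $\kappa_0$
ideals.
 For a cardinal $\lambda$, we set
$$
 \lambda^\sharp=(\lambda+\kappa_0)^{\aleph_0}
 \text{ \ if $\lambda>0$}, \qquad 0^\sharp=0.
$$
 For $\lambda>0$, the cardinal $\lambda^\sharp$ has uncountable
cofinality by K\"onig's theorem.
 A cardinal-valued function $d$ on $\Spec R$ is \emph{lower
semicontinuous} if all the sets
$Z_\lambda=\{\p\mid d(\p)\le\lambda\}$ are closed.

\begin{thm} \label{classification}
 The rule $W\mapsto d_W$ is a bijection from the isomorphism classes of
very flat contraadjusted $R$-modules to the lower semicontinuous
cardinal-valued functions $d$ on\/ $\Spec R$ satisfying
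\begin{equation} \label{growth}
 d(\p)\ge d(\q)^\sharp \quad\text{for all primes\/ $\p\subsetneq\q$}.
\end{equation}
 Such a function is determined by its values at the maximal ideals.
\end{thm}

 In this section we determine which functions occur.
 Injectivity is proved in Section~\ref{uniqueness-secn}.

\begin{lem} \label{topology}
\textup{(a)} Every chain of closed subsets of\/ $\Spec R$ is at most
countable.
 Every subset of\/ $\Spec R$ has an at most countable subset with
the same closure. \par
\textup{(b)} If $d$ is lower semicontinuous, then $d(\p)$ is
the supremum of $d(\m)$ over the maximal ideals\/ $\m\supset\p$.
 For any cardinal $\theta$ of uncountable cofinality, the set
$\{\p\mid d(\p)<\theta\}$ is closed.
\end{lem}

\begin{proof}
 Part~(a): assign to a closed set the finite list of the numbers of its
irreducible components of each dimension.
 If $Z\subsetneq Z'$ and $j$ is the greatest dimension in which their
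sets of components differ, then every $j$-dimensional component of $Z$
is a component of~$Z'$.
 So the two lists are different, which proves the first assertion.
 If the second one failed, there would be a strictly increasing chain of
closed sets of length~$\omega_1$.

 Part~(b): the first assertion holds because the closed points are
dense in $V(\p)$.
 The set in the second assertion is the union of the chain
$(Z_\lambda)_{\lambda<\theta}$, which stabilizes by part~(a).
\end{proof}

\begin{lem} \label{semicontinuity}
 Let $F$ be a very flat $R$-module.  Then \par
\textup{(a)} the function $d_F$ is lower semicontinuous; \par
\textup{(b)} if $\mu$ is infinite and $d_F(\p)\le\mu$ for all
the minimal primes\/ $\p$, then $F$ is $\mu$-generated.
\end{lem}

\begin{proof}
 Part~(a): for finite $\lambda$, the complement of $Z_\lambda$ is
the union of the open sets $U_F(x_0,\dots,x_\lambda)$.
 Let $\lambda$ be infinite.
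 Choose a countable subset $\Sigma\subset Z_\lambda$ with the same
closure as $Z_\lambda$, and let $\p$ be a generic point of this closure.
 Write $TF=\bigoplus_iTe_i$, and let $E_i$ be the constructible set
corresponding to~$e_i$.
 Then $d_F(\q)$ is the number of indices $i$ with $\q\in E_i$.
 A constructible set containing $\p$ contains a nonempty open subset of
$V(\p)$, so it meets~$\Sigma$.
 Hence $d_F(\p)\le\sum_{\q\in\Sigma}d_F(\q)\le\lambda$.
 By Lemma~\ref{fibers}(a), it follows that $Z_\lambda$ is closed.

 Part~(b): by Lemma~\ref{standard}, there is a $\mu$-generated standard
submodule $G\subset F$ such that $F/G$ has zero fibers at the minimal
primes.
 Then $F/G=0$ by Lemma~\ref{fibers}.
\end{proof}

 For a module $M$ without $s$-torsion, put
$\Lambda_sM=\varprojlim_nM/s^nM$.
 Then
\begin{equation} \label{ext-completion}
 \Ext^1_R(R[s^{-1}],M)\simeq\operatorname{coker}(M\to\Lambda_sM);
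\end{equation}
see~\cite[Corollary~6.8(b) and the proof of Corollary~6.10]{Pcta}.
 A section of $M\to M/sM$ identifies the set $\Lambda_sM$ with
$(M/sM)^\omega$.
 If $\Bbbk$ is a field, this identification can be made $\Bbbk$-linear.

\begin{lem} \label{necessity}
 If $W$ is very flat and contraadjusted, then $d_W$
satisfies~\eqref{growth}.
\end{lem}

\begin{proof}
 Replacing $R$ by $R/\p$ and $W$ by $W/\p W$, we can assume that $R$ is
a domain and $\p=0$.
 We can also assume that $d_W(\q)>0$.
 Choose $0\ne s\in\q$ and put $N=W/sW$.
 The module $N$ spans $W(\q)$.
 So $|N|\ge d_W(\q)$ and $|N|\ge2$, and moreover $|N|\ge|\Bbbk|$ if
$\Bbbk$ is a field.
 Thus $|N^\omega|\ge d_W(\q)^\sharp$.

 By~\eqref{ext-completion}, $W$ maps onto $\Lambda_sW\simeq N^\omega$.
 By Lemma~\ref{semicontinuity}(b), $W$ is $\mu$-generated for
$\mu=d_W(0)+\aleph_0$.
 If $\Bbbk$ is at most countable, then $|N^\omega|\le|W|\le\mu$.
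 If $\Bbbk$ is an uncountable field, then
$|N^\omega|=\dim_\Bbbk N^\omega\le\dim_\Bbbk W\le\mu$, where the equality
is the Erd\H os--Kaplansky theorem.
 In both cases $\mu\ge d_W(\q)^\sharp>\aleph_0$, so $d_W(0)=\mu$.
\end{proof}

\begin{lem} \label{existence}
 Every lower semicontinuous function $d$ satisfying~\eqref{growth} is
equal to $d_W$ for a very flat contraadjusted module~$W$.
\end{lem}

\begin{proof}
 We first find a very flat module $W_0$ with $d_{W_0}=d$.
 Let $\m$ be a maximal ideal with $d(\m)>0$.
 The set where $d<d(\m)^\sharp$ is closed, and by~\eqref{growth} it
contains no proper generization of~$\m$.
 So either $\m$ lies outside of this set or $\m$ is an isolated point
of it.
 In both cases there is $s_\m\notin\m$ such that $d\ge d(\m)^\sharp$ on
$D(s_\m)\setminus\{\m\}$.
 Let $W_0$ be the direct sum, over all such $\m$, of $d(\m)$ copies of
$R[s_\m^{-1}]$.
 If some $\m\ne\n$ contributes to the fiber at a maximal ideal $\n$,
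then $d(\n)\ge d(\m)+\kappa_0$.
 As there are at most $\kappa_0$ ideals~$\m$, we get
$d_{W_0}(\n)=d(\n)$.
 Hence $d_{W_0}=d$ by Lemmas~\ref{topology}(b)
and~\ref{semicontinuity}(a).

 Next, consider a prime $\p$ and an element $t\notin\p$.
 Let $\lambda$ be the maximum of $d$ on $V(\p+tR)$, or zero if this set
is empty, and put $\theta_{\p,t}=\lambda^\sharp$.
 Then $d(\p)\ge\theta_{\p,t}$ by~\eqref{growth}.
 So there exists $a=a_{\p,t}\notin\p$ such that $d\ge\theta_{\p,t}$
on~$D(a)$.
 For a module $M$, put
$$
 E_{\p,t}(M)=\Ext^1_R(R[t^{-1}],\,M/\p M).
$$
 Suppose that $M$ is very flat with $d_M=d$.
 The very flat module $M/(\p+tR)M$ over $R/(\p+tR)$ is
$(\lambda+\aleph_0)$-generated by Lemma~\ref{semicontinuity}(b), and it
vanishes if $\lambda=0$.
 By~\eqref{ext-completion}, the group $E_{\p,t}(M)$ has at most
$\theta_{\p,t}$ nonzero elements.

 Now we build a continuous chain of very flat modules
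$(W_\alpha)_{\alpha\le\omega_1}$ with $d_{W_\alpha}=d$.
 Given $W_\alpha$, for every pair $(\p,t)$ choose at most
$\theta_{\p,t}$ classes in $\Ext^1_R(R[(ta)^{-1}],W_\alpha)$ whose images
exhaust the nonzero elements in the image of the map
$$
 \Ext^1_R(R[(ta)^{-1}],W_\alpha)\rarrow E_{\p,t}(W_\alpha).
$$
 Let $W_{\alpha+1}$ be the extension, given by all the chosen classes,
with the submodule $W_\alpha$ and the quotient equal to the direct sum
of the corresponding modules $R[(ta)^{-1}]$.
 The chosen classes become zero in~$W_{\alpha+1}$.
 A pair $(\p,t)$ can contribute to the fiber at a point $\n$ only if
$d(\n)\ge\theta_{\p,t}\ge\kappa_0+\aleph_1$.
 There are at most $\kappa_0$ pairs and $\aleph_1$ steps, so
the dimensions of the fibers never change.

 Put $W=W_{\omega_1}$.
 We prove by Noetherian induction that $W/\fa W$ is contraadjusted for
every proper ideal~$\fa$.
 If $bc\in\fa$ with $b$, $c\notin\fa$, then $W/\fa W$ is an extension of
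$W/(\fa+bR)W$ and a quotient of $W/(\fa+cR)W$, and we are done.
 Let $\fa=\p$ be prime.
 For $t\in\p$, the group $\Ext^1_R(R[t^{-1}],W/\p W)$ clearly vanishes.
 For $t\notin\p$, consider the maps
$$
 \Ext^1_R(R[(ta)^{-1}],W)\rarrow\Ext^1_R(R[(ta)^{-1}],W/\p W)
 \rarrow E_{\p,t}(W).
$$
 The first one is surjective because $R[(ta)^{-1}]$ has projective
dimension at most~$1$.
 The second one is surjective by Lemma~\ref{lifting}, as $W/\p W$ has no
$a$-torsion and $W/(\p+aR)W$ is contraadjusted by the induction
assumption.
 A class in the leftmost group is represented by a sequence of elements
of $W$, so it comes from some $W_\alpha$ with $\alpha<\omega_1$.
 By construction, its image in $E_{\p,t}(W_{\alpha+1})$ is zero.
 Thus $E_{\p,t}(W)=0$.
\end{proof}

\Section{Uniqueness of Very Flat Contraadjusted Modules}
\label{uniqueness-secn}

 We keep the assumptions of the previous section.
 For every very flat contraadjusted module $W$ under consideration, we
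fix a decomposition of $TW$, so that its standard submodules are
defined.
 A morphism $f$ of very flat modules is \emph{admissible over}
a constructible set if $Tf$ becomes a split monomorphism after
multiplication by the corresponding idempotent.
 If a composition $gf$ is admissible over some set, then so is~$f$.

 The first two lemmas produce maps in general position.
 In both of them, $W$ is a very flat contraadjusted module, $\mu$ is
an infinite cardinal, and $G\subset W$ is a $\mu$-generated standard
submodule.

\begin{lem} \label{one-cell}
 If $d_W>\mu$ on $D(s)$, then there is a morphism
$u\colon R[s^{-1}]\to W$ such that $U_{W/G}(u(1))=D(s)$.
\end{lem}

\begin{proof}
 For any $u$, the set $U_{W/G}(u(1))$ is open and contained in~$D(s)$.
 Choose $u$ for which this set is maximal, and suppose that it is
smaller than $D(s)$.
 Since $R$ is a Jacobson ring, the difference contains a maximal
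ideal~$\m$.

 Let $G^+$ be a $\mu$-generated standard submodule containing $G$
and~$u(1)$.
 The fiber of $W/G^+$ at $\m$ is nonzero, because $d_W(\m)>\mu$.
 The element $s$ acts invertibly on $W/\m W$, so any element of
$W/\m W$ is the image of $1$ under a morphism from $R[s^{-1}]$.
 Such morphisms lift to $W$, as $\m W$ is contraadjusted.
 Hence there is $u'\colon R[s^{-1}]\to W$ with
$\m\in U_{W/G^+}(u'(1))$.
 Choose $t\in R$ such that $\m\in D(t)\subset U_{W/G^+}(u'(1))$.

 At the points of $D(t)$, the element $u(1)+tu'(1)$ is nonzero in
the fibers of $W/G^+$, and hence in those of $W/G$.
 At all other points it agrees with $u(1)$.
 So $u+tu'$ contradicts the choice of~$u$.
\end{proof}

\begin{lem} \label{general-position}
 Let $\fa\subset R$ be an ideal such that $d_W>\mu$ on the set
$U=\Spec R\setminus V(\fa)$, and let $H$ be a $\mu$-generated very flat
module.
 Then there is a morphism $u\colon H\to\fa W$ whose composition with
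$\fa W\to W/G$ is admissible over~$U$.
\end{lem}

\begin{proof}
 By the Hill lemma~\cite[Theorem~7.10]{GT}, $H$ is a direct summand of
a $\mu$-generated module $\widetilde H$ filtered by modules
$R[t^{-1}]$.
 At most $\mu$ of the quotients in this filtration are nonzero, since
$T\widetilde H$ is $\mu$-generated.
 Let $a_1$,~\dots, $a_n$ generate $\fa$, and put
$L=\bigoplus_j\widetilde H[a_j^{-1}]$.
 The natural map $H\to L$ is admissible over each $D(a_j)$, hence
over~$U$.
 Moreover, $L=\fa L$, so any morphism $L\to W$ lands in~$\fa W$.
 Thus it suffices to find $v\colon L\to W$ such that $L\to W/G$ is
admissible.

 The module $L$ has a filtration $(L_\alpha)_{\alpha\le\sigma}$, with
$|\sigma|\le\mu$, whose quotients $L_{\alpha+1}/L_\alpha$ have the form
$R[s_\alpha^{-1}]$ with $D(s_\alpha)\subset U$.
 We construct a continuous chain of $\mu$-generated standard submodules
$G_\alpha\subset W$, with $G_0=G$, and compatible maps
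$v_\alpha\colon L_\alpha\to G_\alpha$ such that the induced maps
\begin{equation} \label{graded-maps}
 R[s_\alpha^{-1}]\rarrow G_{\alpha+1}/G_\alpha
\end{equation}
are injective on all the fibers.
 At the limit steps, take unions.
 Given $v_\alpha$, extend it to $w\colon L_{\alpha+1}\to W$, using that
$W$ is contraadjusted.
 Choose a $\mu$-generated standard submodule $G^+$ containing $G_\alpha$
and the image of~$w$.
 Let $u_\alpha\colon R[s_\alpha^{-1}]\to W$ be provided by
Lemma~\ref{one-cell} applied to~$G^+$.
 Define $v_{\alpha+1}$ as the sum of $w$ and the composition of
$u_\alpha$ with the projection $L_{\alpha+1}\to R[s_\alpha^{-1}]$.
 Let $G_{\alpha+1}$ be a $\mu$-generated standard submodule containing
$G_\alpha$ and the image of~$v_{\alpha+1}$.
 The composition of~\eqref{graded-maps} with the map to $W/G^+$ is
induced by $u_\alpha$, so \eqref{graded-maps} is injective on the fibers.

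 After tensoring with $T$, each map~\eqref{graded-maps} becomes
an embedding of a finitely generated module into a projective one, so
it splits.
 Therefore $TL\to T(G_\sigma/G)$ is injective, with a cokernel filtered
by projective modules.
 So this map splits, too.
 As $T(G_\sigma/G)$ is a direct summand of $T(W/G)$, we can take
$v=v_\sigma$.
\end{proof}

 Now let $W$ and $W'$ be two very flat contraadjusted modules with
the same dimension function~$d$, and let $\mu$ be an infinite cardinal.
 By a \emph{$\mu$-partial isomorphism} we mean an isomorphism
$\phi\colon A\to A'$ between $\mu$-generated submodules $A\subset W$ and
$A'\subset W'$ such that $W/A$ and $W'/A'$ are very flat and have zero
fibers on the closed set $Z_\mu=\{\p\mid d(\p)\le\mu\}$.

\begin{lem} \label{back-and-forth}
\textup{(a)} There exists an $\aleph_0$-partial isomorphism. \par
\textup{(b)} Let $Y\subset W$ and $Y'\subset W'$ be subsets of
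cardinality at most~$\mu$.
 Then every $\mu$-partial isomorphism extends to a $\mu$-partial
isomorphism between standard submodules containing $Y$ and~$Y'$.
\end{lem}

\begin{proof}
 Part~(a): let $\fa$ be the radical ideal with $V(\fa)=Z_{\aleph_0}$.
 Suppose that $\q\in Z_{\aleph_0}$ and $d(\q)>0$.
 By~\eqref{growth}, no proper generization of $\q$ belongs
to~$Z_{\aleph_0}$.
 By Lemma~\ref{topology}(b), there is a maximal ideal $\m\supset\q$ with
$d(\m)>0$, and \eqref{growth} forces $\m=\q$.
 So such points $\q$ are isolated closed points of $Z_{\aleph_0}$, and
there are finitely many of them.
 By Lemma~\ref{fibers}(b), the module $W/\fa W$ is the direct sum of
the fibers of $W$ at these points, and similarly for~$W'$.
 Hence $W/\fa W$ and $W'/\fa W'$ are isomorphic and countably generated.
 Since $\fa W'$ is contraadjusted, an isomorphism between them lifts to
a morphism $w\colon W\to W'$.

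 Choose a countably generated standard submodule $G\subset W$ mapping
onto $W/\fa W$, and a countably generated standard submodule
$G'\subset W'$ containing $w(G)$.
 By Lemma~\ref{general-position}, there is $u\colon G\to\fa W'$ such
that $G\to W'/G'$ is admissible over the complement of~$Z_{\aleph_0}$.
 Then $\phi=w|_G+u$ is admissible over this complement as well.
 On the fibers over $Z_{\aleph_0}$, it is bijective.
 So $\phi$ is admissible, and $\phi\colon G\to\phi(G)$ is
an $\aleph_0$-partial isomorphism by Corollary~\ref{admissible}.

 Part~(b): let $\phi\colon A\to A'$ be given.
 Choose a $\mu$-generated standard submodule $G\subset W$ containing $A$
and~$Y$.
 The module $H=G/A$ is the kernel of a surjection $W/A\to W/G$ of very
flat modules.
 So $H$ is very flat, and its fibers on $Z_\mu$ vanish.
 Extend $\phi$ to a morphism $w\colon G\to W'$, and choose
a $\mu$-generated standard submodule $G'\subset W'$ containing $w(G)$.
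 Lemma~\ref{general-position} provides $u\colon H\to W'$ such that
$H\to W'/G'$ is admissible over the complement of $Z_\mu$, and hence
admissible.

 Let $\psi\colon G\to W'$ be the sum of $w$ and the composition
$G\to H\to W'$.
 Then $\psi$ extends~$\phi$.
 The induced map $H\to W'/A'$ is admissible, since its composition with
$W'/A'\to W'/G'$ is induced by~$u$.
 By Corollary~\ref{admissible}, $\psi$ is injective with a very flat
cokernel.
 This cokernel is a quotient of $W'/A'$, so $\psi\colon G\to\psi(G)$ is
a $\mu$-partial isomorphism.

 Now apply the same construction to $\psi^{-1}$ and $Y'$, and keep
alternating the two sides.
 After $\omega$ steps, the domain and the image are both unions of
chains of standard submodules, so they are standard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
 In view of Lemmas~\ref{topology}--\ref{existence}, it remains to show
that $W\simeq W'$.
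 Let $\Sigma$ be the set of the generic points of all the closed sets
$Z_\mu$ with infinite~$\mu$.
 It is at most countable by Lemma~\ref{topology}(a).
 For every $\q\in\Sigma$, choose elements $y_{\q,\alpha}\in W$ and
$y'_{\q,\alpha}\in W'$, indexed by the ordinals $\alpha<d(\q)$, which
give bases of the fibers at~$\q$.
 Let $\kappa$ be an infinite cardinal with $Z_\kappa=\Spec R$.

 Put $\mu(\alpha)=|\alpha|+\aleph_0$.
 We construct a continuous chain of $\mu(\alpha)$-partial isomorphisms
$\phi_\alpha\colon G_\alpha\to G'_\alpha$ between standard submodules,
for $\alpha\le\kappa$, such that $y_{\q,\alpha}\in G_{\alpha+1}$ and
$y'_{\q,\alpha}\in G'_{\alpha+1}$ whenever $\alpha<d(\q)$.
 The initial step and the successor steps are provided by
Lemma~\ref{back-and-forth}.
 At a limit ordinal $\alpha$, we take the union, and have to check that
$W/G_\alpha$ and $W'/G'_\alpha$ have zero fibers on~$Z_{\mu(\alpha)}$.
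 This is clear if $\mu(\alpha)=\mu(\beta)$ for some $\beta<\alpha$.
 Otherwise, $\alpha$ is an uncountable cardinal.
 Then every generic point $\q$ of $Z_\alpha$ satisfies $d(\q)\le\alpha$,
so the fibers of both quotients at $\q$ vanish.
 By Lemma~\ref{fibers}(a), they vanish on all of~$Z_\alpha$.

 Finally, $W/G_\kappa$ and $W'/G'_\kappa$ are flat modules with zero
fibers.
 So they are zero, and $\phi_\kappa$ is an isomorphism $W\to W'$.
\end{proof}

\begin{cor}
 The rule $W\mapsto(\dim_{\Z/p}W/pW)_p$ is a bijection from
the isomorphism classes of very flat contraadjusted abelian groups to
the families of cardinals $(\kappa_p)$ with the following property:
for every $p$ with $\kappa_p\ne0$, one has
$\kappa_q\ge(\kappa_p+\aleph_0)^{\aleph_0}$ for all but finitely many
primes~$q$.
\end{cor}

\begin{proof}
 For a function $d$ as in Theorem~\ref{classification}, the set where
$d<\kappa_p^\sharp$ is closed and omits the generic point, so it is
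finite.
 Conversely, extend a family with the stated property by putting
$d(0)=\sup_p\kappa_p$.
 Then \eqref{growth} holds, and each set $Z_\lambda$ is either the whole
spectrum or a finite set of closed points.
\end{proof}

\begin{cor}
 For every nonzero cardinal $\kappa=\kappa^\sharp$, there is a unique,
up to isomorphism, very flat contraadjusted $R$-module $\Omega_\kappa$
with all the fibers of dimension~$\kappa$.
 An $R$-module is contraadjusted if and only if it is a quotient of
some~$\Omega_\kappa$.
\end{cor}

\begin{proof}
 The first assertion is a case of Theorem~\ref{classification}.
 A contraadjusted module is the quotient of a very flat module $W$ by
a contraadjusted submodule.
 Then $W$ is contraadjusted, and
$W\oplus\Omega_\kappa\simeq\Omega_\kappa$ for large~$\kappa$.
\end{proof}

\begin{rem}
 Over a general Noetherian ring, the fibers at the closed points are not
enough.
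 For instance, the field of fractions of a discrete valuation ring is
very flat and contraadjusted, and its closed fiber is zero.
 We have not obtained a classification in that generality.
\end{rem}

\Section{Failure of Faithfully Flat Descent} \label{counterex-secn}

 The last theorem shows that neither the Noetherian assumption in
Theorem~\ref{descent} nor the finite presentation assumption in
Theorem~\ref{fppf} can be omitted.

\begin{thm} \label{counterexample}
 There exist a faithfully flat ind-\'etale ring map $R\to S$ and
a countably presented flat $R$-module $F$ such that $S\ot_RF$ is very
flat over $S$, but $F$ is not very flat over~$R$.
\end{thm}

 The construction starts from an element which becomes infinitely
divisible after a faithfully flat base change, but not inside a very
flat module.
 Fix a field~$k$; unadorned tensor products are taken over~$k$.
 Let $A$ be the ring of eventually constant sequences $(a_j)_{j\ge1}$
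in $k$, and let $\varepsilon\colon A\to k$ take a sequence to its
eventual value.
 Consider the sequence $\pi=(0,1,0,1,\dotsc)$, and put
$A'=A[\pi]\subset\prod_jk$.
 The ring $A$ is von Neumann regular, so the embedding $A\to A'$ is
faithfully flat.
 It is ind-\'etale, because $A'$ is a quotient of the von Neumann
regular ring $A[x]/(x^2-x)=A\times A$.

 Let $L_0=k$, with $A$ acting through $\varepsilon$, and let
$$
 L_n=\{(a,b)\in A^2\mid a_j=\pi_jb_j\text{ for all }j\le n\},
 \qquad n\ge1.
$$
 Make $M=\bigoplus_{n\ge0}L_n$ a module over the polynomial ring $A[s]$
as follows.
 The variable $s$ acts by the inclusions $L_{n+1}\to L_n$ for $n\ge1$,
by the map $(a,b)\mapsto\varepsilon(b)$ from $L_1$ to $L_0$, and by zero
on~$L_0$.
 Let $\Gamma=A[s]\oplus M$ be the ring in which $M$ is an ideal of
square zero, and let $r\in\Gamma$ be the element $1\in L_0$.
 Extend $\varepsilon$ to a ring map $\Gamma\to k$ annihilating $s$
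and~$M$; then $r\cdot\ker\varepsilon=0$.
 Denote by $\ell\colon\Gamma\to k$ the linear projection onto~$L_0$.
 So $\ell(r)=1$ and $\ell(1)=0$.

 For an $A[s]$-module $G$, let $G_\dv$ be its maximal $s$-divisible
submodule.
 We claim that
\begin{equation} \label{divisibility}
 \ell(M_\dv)=0, \qquad\text{while}\qquad 1\ot r\in(A'\ot_AM)_\dv.
\end{equation}
 Indeed, let $z_n=sz_{n+1}$ in $M$ for all $n\ge0$.
 The components of the elements $z_n$ in $L_n$, for $n\ge1$, are all
equal to the same pair $(a,b)$, which satisfies $a=\pi b$.
 As $a$ and $b$ are eventually constant,
$\ell(z_0)=\varepsilon(b)=0$.
 On the other hand, by flatness, $A'\ot_AL_n$ is the submodule of
$(A')^2$ defined by the same $n$ equations.
 So the pair $(\pi,1)$ belongs to $A'\ot_AL_n$ for all $n\ge1$, and its
image in $A'\ot_AL_0$ is $1\ot r$.

\begin{lem} \label{no-divisibility}
 Let $B$ be a $k$-algebra and $G$ a very flat
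$(\Gamma\ot B)$-module. \par
\textup{(a)} If $y\in G$ and $ry\in G_\dv$, then the image of $y$ in
$k\ot_\Gamma G$ is zero. \par
\textup{(b)} Suppose that $g\in G$ generates a free submodule of rank
one with a very flat quotient.
 If $z\in\Gamma\ot B$ and $zg\in G_\dv$, then $(\ell\ot\id_B)(z)=0$.
\end{lem}

\begin{proof}
 Put $G_1=G/MG$ and $G_0=G_1/sG_1$.
 An element $t\in A\ot B$ is an eventually constant sequence in~$B$.
 Hence $(A\ot B)[t^{-1}]$ is a finite direct sum of $A$-modules of
the form $Ae\ot B[b^{-1}]$, with idempotents $e\in A$ and $b\in B$.
 So it is projective over $A$, and it follows that $G_0$ is
a projective $A$-module.
 The $A[s]$-module $G_1$ is flat.
 By~\cite[Theorem~9.5]{Pcta}, for a flat $A[s]$-module with a projective
reduction modulo $s$, the group $\Ext^1$ into any $s$-contramodule
vanishes.
 In particular,
\begin{equation} \label{ext-vanishing}
 \Ext^1_{A[s]}(G_1,A[[s]])=0.
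\end{equation}

 By flatness, $MG\simeq M\ot_{A[s]}G_1$.
 So any $A[s]$-linear map $\theta\colon G_1\to A[[s]]$ induces a map
$\theta_*\colon MG\to M\ot_{A[s]}A[[s]]=M$.
 Since $G_1$ has no $s$-torsion, we have $MG\cap G_\dv=(MG)_\dv$.
 Therefore, by~\eqref{divisibility}, $\ell\theta_*$ annihilates
$MG\cap G_\dv$.

 Part~(a): suppose that the image of $y$ in
$k\ot_\Gamma G=k\ot_AG_0$ is nonzero.
 As $G_0$ is projective, there is an $A$-linear map $f\colon G_0\to A$
with $\varepsilon f(y)\ne0$.
 By~\eqref{ext-vanishing}, it lifts to $\theta\colon G_1\to A[[s]]$.
 Then $\ell\theta_*(ry)=\varepsilon f(y)\ne0$, a contradiction.

 Part~(b): the submodule $(A[s]\ot B)g\subset G_1$ is pure, and
the image of $zg$ in it is divisible by all powers of~$s$.
 So this image is zero, that is, $z\in M\ot B$.
 Let $f\colon B\to k$ be any linear function.
 Applying~\eqref{ext-vanishing} to the very flat module
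$G/(\Gamma\ot B)g$, extend the map
$\id\ot f\colon(A[s]\ot B)g\to A[s]$ to $\theta\colon G_1\to A[[s]]$.
 Then $0=\ell\theta_*(zg)=f((\ell\ot\id_B)(z))$.
 As $f$ was arbitrary, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counterexample}]
 Let $R$ be the tensor product of copies of $\Gamma$ indexed by
the integers $n\ge1$, and let $S$ be the similar tensor product of
copies of $A'\ot_A\Gamma$.
 The map $R\to S$ is faithfully flat and ind-\'etale.
 Denote by $s_n$ and $r_n$ the elements $s$ and $r$ in the $n$-th
factor, and by $1_n$ the unit element of $R[s_n^{-1}]$.
 Let $F$ be the quotient of the module
$$
 \bigoplus\nolimits_{n\ge1}Ry_n\,\oplus\,
 \bigoplus\nolimits_{n\ge1}R[s_n^{-1}],
$$
where the $y_n$ are free generators, by the relations
$y_n-r_ny_{n+1}=1_n$.
 This countably presented module contains $\bigoplus_nR[s_n^{-1}]$, and
the quotient is the inductive limit $\overline F$ of the sequence
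$R\xrightarrow{r_1}R\xrightarrow{r_2}\dotsb$.
 So $F$ is flat.

 By~\eqref{divisibility}, there are $S$-linear maps
$\rho_n\colon S[s_n^{-1}]\to S$ with $\rho_n(1_n)=r_n$.
 Consider the automorphism of
$\bigoplus_nSy_n\oplus\bigoplus_nS[s_n^{-1}]$ which fixes all the $y_n$
and takes $v\in S[s_n^{-1}]$ to $v-\rho_n(v)y_{n+1}$.
 It transforms our relations into $y_n=1_n$.
 Thus $S\ot_RF\simeq\bigoplus_nS[s_n^{-1}]$ is very flat.

 Suppose that $F$ is a direct summand of a module $E$ with a filtration
$(E_\alpha)$ such that $E_{\alpha+1}/E_\alpha\simeq R[t_\alpha^{-1}]$.
 Let $R_n$ be the tensor product of the copies of $\Gamma$ with
the numbers $\ge n$.
 We have $R_n=\Gamma\ot R_{n+1}$, and the maps $\varepsilon\ot\id$ make
each $R_n$ a quotient ring of~$R$.
 The modules $R_n\ot_RE_\alpha$ form a filtration of $R_n\ot_RE$.
 The element $y_n$ is nonzero in $R_n\ot_R\overline F$, because no
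product $r_n\dotsm r_m$ vanishes in~$R_n$.
 So it is nonzero in $R_n\ot_RE$.
 Let $\alpha_n$ be the least ordinal with
$y_n\in R_n\ot_RE_{\alpha_n}$; this is a successor ordinal.

 In the very flat $R_n$-module $R_n\ot_R(E/E_{\alpha_n})$, the element
$r_ny_{n+1}=-1_n$ lies in the maximal $s_n$-divisible submodule.
 By Lemma~\ref{no-divisibility}(a), the element $y_{n+1}$ vanishes in
$R_{n+1}\ot_R(E/E_{\alpha_n})$.
 Thus $\alpha_{n+1}\le\alpha_n$.
 So there is an ordinal $\beta$ with $\alpha_n=\beta+1$ for all
large~$n$.

 The element $t_\beta$ involves only finitely many tensor factors.
 For large $n$, its image in $R_n$ is therefore a scalar, and this scalar
is nonzero since $\alpha_n=\beta+1$.
 Put $G_n=R_n\ot_R(E/E_\beta)$, and let $g\in G_n$ be the image of
$1\in R[t_\beta^{-1}]$.
 For large $n$, the element $g$ generates a free submodule of $G_n$ with
a very flat quotient, and $y_n=c_ng$ in $G_n$ for some
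$0\ne c_n\in R_n$.
 In $G_n$, the elements $y_{n+1}$ and $(1\ot c_{n+1})g$ agree modulo
$(\ker\varepsilon)G_n$.
 As $r\cdot\ker\varepsilon=0$, we obtain
$$
 (c_n-r\ot c_{n+1})g=y_n-r_ny_{n+1}=1_n\in(G_n)_\dv.
$$
 By Lemma~\ref{no-divisibility}(b), it follows that
$c_{n+1}=(\ell\ot\id)(c_n)$ for all large~$n$.
 But each $c_n$ involves only finitely many tensor factors, and
$\ell(1)=0$.
 Hence $c_m=0$ for large $m$, a contradiction.
\end{proof}

\bigskip
\end{document}
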